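# Spanning trees in very sparse pseudorandom graphs with constant spectral ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $(n,d,\lambda)$-graph with $d/\lambda\ge C(\Delta)$ contains every $n$-vertex tree of maximum degree at most $\Delta$, provided that $d\ge(\log\log n)^{1300}$. This answers a question of Alon, Krivelevich and Sudakov in that range. With no assumption on $d$, it lowers the best known sufficient spectral ratio from $C\log^3n$ to $(\log\log n)^{O(1)}$.

## 1. Introduction

An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. Call an $n$-vertex graph *$\Delta$-universal* if it contains every $n$-vertex tree of maximum degree at most $\Delta$. Alon, Krivelevich and Sudakov [1] asked whether $d/\lambda\ge C(\Delta)$ forces $\Delta$-universality. The best previous results are as follows.

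- Pavez-Signé [11] proved that if $d/\lambda\ge C(\Delta)$ and $d$ is large, then the square $G^2$ is $\Delta$-universal. He also showed that $G$ contains all the relevant trees with at least $K(\Delta)\lambda n/d$ leaves, and asked whether $G$ is $\Delta$-universal when $d\ge n^\alpha$.
- Improving on Han and Yang [7], Hyde, Morrison, Müyesser and Pavez-Signé [8] proved that $d/\lambda\ge C(\Delta)\log^3n$ forces $\Delta$-universality. This is the best general bound I know of; see also [12]. They remark that going below $\log^{1+o(1)}n$ may need new ideas.
- Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [5] proved that a large constant ratio forces a Hamilton cycle, which settles $\Delta=2$.

**Theorem 1.** For every $\Delta$ there is $C$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ and $d\ge(\log\log n)^{1300}$ is $\Delta$-universal.

In this range, $G^2$ can therefore be replaced by $G$ in the main theorem of [11]. In particular, the question posed there has a positive answer. Since $\lambda\ge1$, we also improve [8].

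**Corollary 2.** For fixed $\Delta$ and large $n$, every $(n,d,\lambda)$-graph with $d/\lambda\ge(\log\log n)^{1300}$ is $\Delta$-universal.

The exponent is not optimised. I do not settle the question of [1] for smaller $d$, in particular for constant $d$.

**Outline.** We embed most of the tree so that the unused vertices lie in a prescribed set $R$ of size $n/(\log\log n)^{O(1)}$, and then repeatedly halve $R$. In each halving step the unused vertices are threaded onto paths whose endpoints are paired in an uncontrolled way. These paths must be joined to pre-embedded parts of the tree, and there is no room to undo the pairing with a sorting network. Instead, we place those parts at random. An entropy argument (Lemma 14) shows that, for any fixed pairing, almost everything can be assembled. To make the pairing independent of the random placement, each half of the tree absorbs the vertices left by the other half.

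**Borrowed ideas.** We use the extendability method of Friedman–Pippenger, Haxell and Glebov–Johannsen–Krivelevich, in the form given by Montgomery [10]. Robustly matchable templates are also due to Montgomery. Shrinking sequences of random sets come from iterative absorption; see [6] for expansion of random subsets. The use of permutation networks follows [8].

## 2. Preliminaries

Logarithms are binary, and $\Gamma(A)$ is the set of vertices with a neighbour in $A$. Assume $\Delta\ge3$, and put $D=1000\Delta^8$ and $\Lambda=\lceil\log\log n\rceil$. Choose
$$1/C\ll1/K\ll p\ll\eta\ll1/C_0\ll1/\Delta .$$
Fix $G$ as in Theorem 1. Then $n>d\ge C$ and $d^{1/4}\ge\Lambda^{310}$. Implicit constants do not depend on $C$, and $o(1)$ terms tend to zero as $C\to\infty$.

We use two facts about trees. A path is *bare* if all its vertices have degree 2.

**(T1)** [10, Proposition 3.19] For $Q\subseteq V(T)$, the tree $T$ is the union of two subtrees that share exactly one vertex and each contain at least $|Q|/3$ vertices of $Q$.

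**(T2)** [9, Lemma 2.1] A tree with $N$ vertices and at most $l$ leaves has at least $N/(k+1)-2l$ disjoint bare paths of length $k$.

A graph $G'$ is *$m$-joined* if any two disjoint $m$-sets have an edge between them. A subgraph $F$ with $\Delta(F)\le D$ is *extendable* if
$$|\Gamma(A)\setminus V(F)|\ge(D-1)|A|-\sum_{v\in A\cap V(F)}(d_F(v)-1)\qquad\text{whenever }1\le|A|\le2m.$$
Vertices outside $F$ are *free*. For an extendable $F$ in an $m$-joined graph, the following hold.

**(E1)** [10, Corollary 3.5] If more than $(2D+3)m$ vertices are free, a new leaf can be attached at any vertex of degree less than $D$, preserving extendability.

**(E2)** Deleting a leaf preserves extendability. This is immediate from the definition.

**(E3)** [10, Lemma 4.1] Let $X$ be a set of isolated vertices of $F$, let $v\in V(F)\setminus X$, and let $T$ be a rooted tree, with $\Delta(F),\Delta(T)\le D/4$. Suppose at least $|T|+10Dm+2k$ vertices are free. Let $Q\subseteq V(T)$ have at least $3|X|$ vertices, at pairwise distance at least $4k+4$. Then we can add a copy of $T$ rooted at $v$, otherwise using only free vertices and $X$, and preserving extendability. It misses at most $2m/(D-1)^k$ vertices of $X$, and only vertices of $Q$ are mapped into $X$.

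The next lemma iterates (E3), as in [10, 11].

**Lemma 3 (covering).** Let $G'$ be $m$-joined with $m\le|G'|$, and let $F,X,v,T$ be as in (E3), with $\Delta(F),\Delta(T)\le\Delta$. Suppose at least $|T|+12Dm$ vertices are free. If $Q\subseteq V(T)$ is any set with $|Q|^2\ge C_0|X||G'|$, then there is such a copy of $T$ in which the image of $Q$ contains $X$.

*Proof.* If $X$ is empty, use (E1). Otherwise let $k_0\ge0$ be least with $2m(D-1)^{-k_0}\le D|X|$. Then $\Delta^{4k_0}\le\sqrt{2|G'|/|X|}$.

At step $i\ge1$, divide the remaining tree by (T1), and embed the part containing its root by (E3) with $k=k_0+i$. Inductively, the uncovered set $X'$ before this step satisfies $|X'|\le D|X|(D-1)^{1-i}$. The part contains at least
$$3^{-i}|Q|\ge3^{-i}\sqrt{C_0/2}\,|X|\Delta^{4k_0}\ge4|X'|\Delta^{4k+4}$$
vertices of $Q$. So we can greedily choose $3|X'|$ suitably separated non-root vertices among them. While $X'\ne\emptyset$ we have $k\le\log(2m)+1$, so there is enough free space and the process ends. Finish by (E1). ∎

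The next proof combines Kleitman–Winston fingerprints with the local lemma over connected sets, the latter as in [4].

**Lemma 4 (partition).** Let $p_1,\dots,p_q\ge d^{-1/4}$ sum to 1. There is a partition of $V(G)$ into classes of sizes $(1+o(1))p_in$ with the following property. If $U,U'$ are unions of classes with $|U|\le K|U'|$, and $A\subseteq U$, then
$$|\Gamma(A)\cap U'|\ge\min\{K|A|,(1-1/K)|U'|\}.\tag{1}$$
In particular, $G[U]$ is $(\lfloor|U|/K\rfloor+1)$-joined.

*Proof.* Let $\gamma=1/(4K)$. Put vertices into classes independently, with probabilities $p_i$. For a set $S$, let $S^*$ consist of the vertices with at least $(1-\gamma)d$ neighbours in $\Gamma(S)$. Then $|S^*|\le2d|S|$.

For each $a$-set $S$ that is connected in $G^6$, consider the bad event that $\Gamma(S)$ or $S^*$ meets some class in a number of vertices more than $ad^{0.6}$ from its mean. By Hoeffding's inequality, this has probability at most $4d^{1/4}e^{-ad^{0.2}}$. It depends on at most $3ad$ vertices, and each vertex affects at most $d^{9b}$ events with $|S|=b$. The local lemma, with weights $d^{-11|S|}$, gives an outcome with no bad event. Singletons $S$ and double counting give the class sizes.

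To prove (1), we may assume that $A$ is connected under the relation of having a common neighbour, because different components have disjoint neighbourhoods. Build $S\subseteq A$ greedily, adding a vertex whenever it has more than $\gamma d$ neighbours outside $\Gamma(S)$. Then $A\subseteq S^*$, the set $S$ is connected in $G^6$, and $g:=|\Gamma(S)|\ge\gamma d|S|$. Hence
$$|\Gamma(A)\cap U'|\ge(1-o(1))g|U'|/n,\qquad |A|\le(|S^*|+o(g))|U|/n.$$
If $g\ge(1-2\gamma)n$, the first bound gives (1). Otherwise the expander mixing lemma gives $\gamma d|S^*|\le\lambda\sqrt{|S^*|g}$. Thus $|S^*|=o(g)$, and (1) follows again. ∎

From now on $m=\lfloor n/K\rfloor+1$, so $G$ is $m$-joined. Call $W$ *rich* if $|\Gamma(A)\cap W|\ge D|A|$ whenever $|A|\le2m$. The edgeless graph on $V(G)\setminus W$ is then extendable. Any set containing a class with $p_i\ge p$ is rich.

## 3. Reduction to a random absorber

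**Proposition 5.** Let $W,W',R_0,\{x_0\}$ be disjoint, where $W,W'$ are rich, $|W|\ge pn/2$ and $|R_0|\le n/\Lambda^{300}$. Let $0\le a_0\le|R_0|$. Let $T$ be a rooted tree with a non-root vertex $v^*$, with $\Delta(T)\le\Delta$ and $n/5\le|T|\le|W'|-12Dm$.

There is a random pair $(M,z)$, with $z\in M\subseteq W\cup W'$ and $|M|=|T|-1-a_0$, such that the following holds for each fixed $a_0$-set $R_0'\subseteq R_0$. With probability at least $2/3$, the graph $G[\{x_0\}\cup M\cup R_0']$ has a spanning copy of $T$ with the root at $x_0$ and $v^*$ at $z$.

*Proof of Theorem 1.* By (T1), divide the given tree into $T_1,T_2$, each with at least $n/3$ vertices. Root both at their common vertex. We make the following definitions for each side $i$, usually omitting the index.

Start at the root $v_0$ and repeatedly move to a child with the most descendants. Along this path choose $v_1,\dots,v_s$ whose numbers $n_j$ of proper descendants satisfy
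$$n_{j-1}/(8\Delta)\le n_j\le n_{j-1}/4.$$
Stop as soon as $n_s\le n/(3\Lambda^{300})$. Let $T^j$ consist of $v_j$ and its descendants, omitting the proper descendants of $v_{j+1}$ if $j<s$.

Apply Lemma 4 with one remainder class and the following classes for each side, whose sizes are given up to a factor $1+o(1)$:

- $W$, of size $pn$;
- $W'$, of size $n/100$;
- $U_j$, of size $(1-\eta)(n_j-n_{j+1})$, for $1\le j<s$;
- $U_s=R_i$, of size $2n_s$.

Put $e_i=\lfloor(1-\eta)n_s\rfloor$ and $a_i=|R_i|-e_i$. Choose $x_0$ in the remainder class. Distribute the rest of that class between the two sets $W'$ so that on side $i$
$$|W\cup W'\cup U_1\cup\dots\cup U_{s-1}|=|T_i|-1-e_i-a_{3-i}.$$
This is possible because the right-hand sides exceed the current sizes and sum to $n-1-|R_1|-|R_2|$. As $p\ll\eta$, we have $|W'|\ge|T^0|+12Dm$.

Independently on the two sides, apply Proposition 5 to $T^0$, with $v^*=v_1$ and $(R_0,a_0)=(R_{3-i},a_{3-i})$. Call the result $(M_i,z_i)$.

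We now embed $T^1,\dots,T^s$ by a deterministic rule, starting with $v_1$ at $z_i$. Put $X_1=(W\cup W')\setminus M_i$. The copy of $T^j$ will cover $X_j$ and otherwise use, apart from its root, only $U_j$. The unused part of $U_j$ is $X_{j+1}$. Counting gives
$$|X_j|=n_j-e_i-\sum_{j\le l<s}|U_l|=(\eta+o(1))n_j\quad(j\le s),\qquad|X_{s+1}|=a_i.$$

Let $G_j$ be induced by $U_j\cup X_j$ and the image of $v_j$. It lies inside $\tilde U$, where $\tilde U=V(G)$ for $j=1$ and $\tilde U=U_{j-1}\cup U_j$ otherwise. Since $|\tilde U|\le30\Delta n_j$, Lemma 4 shows that $G_j$ is $m_j$-joined for $m_j=\lfloor|\tilde U|/K\rfloor+1$. It also shows that the edgeless graph on $V(G_j)\setminus U_j$ is extendable in $G_j$.

Divide $T^j$ into two subtrees, each with at least a third of its vertices. Embed the one containing the root by Lemma 3, covering $X_j$, and taking for $Q$ all its vertices except $v_{j+1}$. This is allowed because $\eta\ll1/C_0$. Embed the other by (E1), which applies because $|X_{j+1}|>12Dm_j$. If $j<s$, the image of $v_{j+1}$ lies in $U_j$, so we can continue.

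The final leftover $R_i'=X_{s+1}\subseteq R_i$ depends only on $(M_i,z_i)$. It is therefore independent of $(M_{3-i},z_{3-i})$. So with probability at least $1/3$, for both $i$ the set $\{x_0\}\cup M_i\cup R'_{3-i}$ spans the required copy of $T^0$. This completes the embedding. ∎

The rest of the paper proves Proposition 5.

## 4. Building blocks

We maintain two extendable forests in $G$. The *bulk forest* starts as the edgeless graph on $V(G)\setminus W'$ and is used from Section 7 onwards. The *work forest* starts as the edgeless graph on $V(G)\setminus W$, and its vertices are called *reserved*.

To *build* a structure means to grow and prune the work forest by (E1) and (E2). Other edges of $G$ used in the structure are not added to the forest. *Fresh* vertices and paths are obtained by prolonging one auxiliary path in the forest.

In total we keep $o(n)$ vertices of $W$, and temporary trees occupy fewer than $|W|/4$ more. Each vertex takes part in at most 20 constructions, each adding at most $\Delta+2$ edges at it. Hence (E1) always applies.

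Set
$$r=\lceil\log^4n\rceil,\qquad t_0=\lceil4\log n\rceil,\qquad \xi=2^{-\Lambda^4},\qquad n^*=\lceil\xi^{1/9}n\rceil,$$
$$h=\Lambda^5,\qquad t=\Lambda^6,\qquad\tau=\Lambda^{12},\qquad\sigma=\Lambda^{50},$$
$$\ell=2\sigma+(\sigma-1)t,\qquad\kappa=h\tau+(h-1)\ell=\Theta(\Lambda^{61}).$$
Note that $r=2^{O(\Lambda)}$. All given vertex sets in Sections 4 and 5 consist of reserved vertices.

**Lemma 6 (links).** Let $X,Y$ be disjoint and of equal size, let $k\ge20$, and suppose $k|X|=o(n)$. We can build disjoint $X$–$Y$ paths of length $k$ missing at most $n2^{-k/3}$ vertices of $X$. In particular, two given vertices can be joined by a path of any length $k$ with $t_0\le k=o(n)$.

*Proof.* Suppose $u>n2^{-k/3}$ vertices remain on each side. Let $q\ge0$ be least with $u2^q\ge m$, so $q\le k/3$. From each remaining vertex grow a path followed by a binary tree of depth $q$. Use total depths $\lfloor(k-1)/2\rfloor$ and $\lceil(k-1)/2\rceil$ on the two sides. Some edge joins the two sets of leaves. Keep the resulting path, prune the rest, and repeat. ∎

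Write $J$ for an all-ones matrix and $\|\cdot\|$ for the operator norm. For a matrix $P$, let $P(A,B)$ be the sum of its entries in $A\times B$. Schur's test says that a nonnegative matrix whose row and column sums are at most $\alpha$ and $\beta$ has norm at most $\sqrt{\alpha\beta}$.

We also use the theorem of Batson, Spielman and Srivastava [2]: a weighted graph on $N$ vertices has a reweighted subgraph with $O(N/\delta^2)$ edges whose Laplacian quadratic form is within a factor $1\pm\delta$ of the original.

**Lemma 7.** Let $X,Y$ be disjoint sets of size $N=o(n)$. Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be *optional* sets of size at most $N/1000$. There are an exceptional set $E$ with $|E|\le10^{-5}N$ and an integer $q=O(\log(n/N))$ for which we can build disjoint trees $T_v$, rooted at the vertices $v\in(X\cup Y)\setminus E$, with these properties.

1. They have $O(N\log(n/N))$ vertices in total, and each vertex at odd depth has exactly one child.
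2. Suppose $X'\subseteq X\setminus E$ and $Y'\subseteq Y\setminus E$ have equal size $N'$ and together contain all vertices that are neither optional nor exceptional. Then there is a doubly stochastic $X'\times Y'$ matrix $\Phi$ with $\|\Phi-J/N'\|\le1/2$. Whenever $\Phi(x,y)>0$, an edge of $G$ joins vertices of depth $2q$ in $T_x$ and $T_y$.

*Proof.* Put $\gamma=10^{-3}$ and $\varepsilon=10^{-6}$. Choose $q$ with $|W|/100\le2^qN\le|W|/50$. At each root grow a binary tree of depth $q$ with every edge subdivided once. Let $P(x,y)$ be $n/(d4^qN)$ times the number of edges between the leaves of $T_x$ and those of $T_y$. The eigenvalue bound gives
$$\|P-J/N\|\le\frac{\lambda n}{d2^qN}=o(1),$$
and all row and column sums are at most $200/p$.

Sparsify this weighted bipartite graph with $\delta=10^{-9}p$. If $\mathcal L$ is its Laplacian form, then $4f^{\mathsf T}Pg=\mathcal L(f,-g)-\mathcal L(f,g)$. So $P$ changes by at most $200\delta/p$ in norm. The new $P$ has $O(N)$ nonzero entries and satisfies $\|P-J/N\|\le\varepsilon$. Keep one connecting path for each nonzero entry and prune everything else.

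Put into $E$ each vertex whose total weight exceeds $1+\gamma$, or whose weight to non-optional vertices is below $1-2\gamma$. By the norm bound, there are $e_0\le4(\varepsilon/\gamma)^2N$ of these. Then repeatedly add any vertex with weight more than $\gamma$ to $E$. If $|E|$ reached $2e_0>0$, the weight inside $E$ would exceed $\gamma e_0$. But it is at most $e_0^2/N+\varepsilon e_0<\gamma e_0$. Thus $|E|\le10^{-5}N$. Remove the trees rooted in $E$.

On $X'\times Y'$, all row and column sums of $P$ lie in $[1-3\gamma,1+\gamma]$. Let $A\subseteq X'$ and $B\subseteq Y'$ satisfy $|A|+|B|>N'$, and assume by symmetry that $|A|\le|B|$. Then
$$P(A,B)\ge(1-3\gamma)|A|-\frac{|A|(N'-|B|)}{N}-\varepsilon|A|\ge(1-8\gamma)\frac{|A||B|}{N'}.$$
Hence $1.1P(A,B)\ge|A|+|B|-N'$. By max-flow min-cut there is a doubly stochastic $\Phi\le1.1P$. On $X'\times Y'$, Schur's test gives $\|1.1P-\Phi\|\le0.11$. So $|f^{\mathsf T}\Phi g|\le0.11+1.1\varepsilon$ for mean-zero unit vectors $f,g$. ∎

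**Lemma 8 (templates).** Let $|R|=\rho=o(n)$ and $0\le a\le\rho$. We can build disjoint sets $X,Y$ of $O(\rho\log(n/\rho))$ new vertices such that, for every $a$-set $R'\subseteq R$, there is a perfect matching in $G$ between $X$ and $Y\cup R'$.

*Proof.* We use induction, the case $\rho=0$ being trivial. Put $e=\lfloor\rho/10\rfloor$ and $N=2000\rho$. Apply Lemma 7 to a fresh $N$-set with $2\rho$ optional vertices and to an $N$-set $R\cup F\cup Z$. Here $F,Z$ are fresh, $|F|=2e$, and $R\cup F$ is optional. Then $|E|\le e$. Since $N-2\rho\le|Z\setminus E|+a\le N-e$, we can fix an admissible set $X'$ of size $|Z\setminus E|+a$.

Given $R'$, choose $F'\subseteq F\setminus E$ of size $|R'\cap E|$. The support of $\Phi$ contains a perfect matching between $X'$ and $((Z\cup R')\setminus E)\cup F'$. To realise it in $G$, first match each odd-depth tree vertex to its child, and then switch along the corresponding root-to-root paths. Tree vertices are assigned to the two sides by parity, independently of $R'$.

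The set still to be matched is $(R'\cap E)\cup(F\setminus(E\cup F'))$. It has the fixed size $|F\setminus E|$. It lies in the fixed set $(R\cap E)\cup(F\setminus E)$, of size at most $0.3\rho$. Apply induction to this set and sum the sizes. ∎

**Lemma 9 (ropes).** Let $n/\log^{100}n\le|R|\le n/\Lambda^{300}$ and $0\le a\le|R|$. We can randomly build a set $Z$ of $O(\Lambda^{11}|R|)$ new vertices containing at most $2|R|/(\sigma\xi n)$ disjoint *bundles*. A bundle is a pair of disjoint sets of equal size at most $3\Lambda^5\xi n$, called its entrances and exits.

For each fixed $a$-set $R'\subseteq R$, with probability at least $1-1/n$, the set $Z\cup R'$ can be partitioned into paths of length $\ell$, called *ropes*, which match the entrances of each bundle to its exits.

*Proof.* Put the vertices of $R$ independently into $q=\sigma\lceil|R|/(\sigma\xi n)\rceil-1$ batches. With probability at least $1-1/n$, each batch has at most $2\xi n$ vertices, of which $a/q\pm n^{0.6}$ lie in $R'$.

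Add $\lceil3n^{0.6}\rceil$ fresh vertices to each batch, and give it the target $a'=\lceil a/q+n^{0.6}\rceil$. Let the set $F$ of all added vertices be one more batch, with target $a+|F|-qa'$. On the above event, $R'\cup F$ can be distributed among the batches so that every target is met. Abort if a batch is too large or a target is out of range.

For each batch build two templates $(X,Y)$ and $(X',Y')$ for its target. Give each vertex of $Y\cup Y'$ a new pendant neighbour. The two matchings and the pendant edges form paths of length 2, from a fixed input set to a fixed output set. The inputs are $X$ and the pendant neighbours of $Y'$. The outputs are $X'$ and the pendant neighbours of $Y$. Add fresh paths of length 2 until there are $\lceil\Lambda^5\xi n\rceil$ paths for each batch.

Arrange the batches in sequences of length $\sigma$, one sequence for each bundle. Link the outputs of each batch to the inputs of the next by Lemma 6, with length $t$. Extend unlinked outputs forwards, and unlinked inputs backwards, so that all paths have length $\ell$. This adds at most $\sigma n2^{-t/3}$ paths to a bundle. ∎

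The *Beneš network* [3] has $2q+1$ levels of $2^q$ vertices, with in- and outdegrees at most 2. It realises every bijection from its first level to its last by vertex-disjoint paths.

**Lemma 10 (patches).** Let $H,H'$ be disjoint sets of size at most $5n^*$. We can build $n^*2^{O(\Lambda^2)}$ new vertices with the following property.

Take any family of trees with at most $r$ vertices and maximum degree at most $\Delta$. Assign one vertex of each tree to $H$, and possibly a second, at distance at least $20\log^2n$ from the first, to $H'$. If the assigned images are distinct, they extend to disjoint embeddings that otherwise use only the new vertices.

*Proof.* Let $\mathcal U_0$ be empty. Let $\mathcal U_k$ be a $k$-vertex path, rooted at an end, with $\Delta$ copies of $\mathcal U_{\lfloor k/2\rfloor}$ attached to each vertex. By following largest subtrees, we see that $\mathcal U_r$ contains every rooted tree under consideration. It has $2^{O(\Lambda^2)}$ vertices.

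Use Lemma 6 to build a Beneš network with between $5n^*$ and $10n^*$ inputs, including $H$, with each edge replaced by a path of length $t_0$. Connect distinct outputs to the vertices of $H'$ by chains of $\lceil\log r\rceil$ pairs of parallel paths. The $j$th pair has lengths $t_0$ and $t_0+2^{j-1}$. This realises every partial matching from $H$ to $H'$, with any path lengths in $[20\log^2n,r]$. Finally attach a copy of $\mathcal U_r$ at every vertex. ∎

## 5. Routers

Let $X,Y$ be disjoint. A *request* is a pair of nonempty sets $X'\subseteq X$, $Y'\subseteq Y$. A *response* is a random pair $(x,y)\in X'\times Y'$, together with either an $x$–$y$ path or a declaration of failure. The next request may depend on the past, but its sets must lie in $X'\setminus\{x\}$ and $Y'\setminus\{y\}$.

**Lemma 11 (routers).** Let $|X|,|Y|\le n/\Lambda^{30}$. We can build a levelled digraph in $G$, with first level $X$, last level $Y$, depth $\tau$ and at most $\Lambda^{24}(|X|+|Y|)$ vertices, that can answer any sequence of requests as follows.

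1. Conditionally on the past, $x$ and $y$ are uniform on $X'$ and $Y'$. For mean-zero $f,g$,
$$|\mathbb Ef(x)g(y)|\le\tfrac12\big(\mathbb Ef(x)^2\,\mathbb Eg(y)^2\big)^{1/2}.$$
If $\min(|X'|,|Y'|)<\xi n$, then $x$ and $y$ are independent.
2. The returned paths are directed and disjoint, and the expected number of failures is at most $3\xi n$.

*Proof.* Whenever $\min(|X'|,|Y'|)<\xi n$, we choose $x,y$ independently and fail. This happens at most $\xi n$ times. In particular, we may assume $|X|,|Y|\ge\xi n$.

**Construction.** Let $\varphi\in[\Lambda^{11},2\Lambda^{11})$ be a power of two, and put $N=\varphi\max(|X|,|Y|)$. Apply Lemma 7 to $h$ pairs of fresh sets of size $\lceil1.0005N\rceil$, with optional sets as large as allowed. Selecting admissible $N$-sets gives $N\times N$ matrices $\Phi_1,\dots,\Phi_h$. The corresponding paths have length $O(\Lambda^4)$.

Link the output set of each matrix to the input set of the next, with length $t$. Grow a binary tree with $\varphi$ leaves at each vertex of $X\cup Y$. Link the leaves on the $X$ side into the first input set, with length $t$. Link those on the $Y$ side into the last output set, with the length that makes the total depth $\tau$. The size is $O(\tau N)$.

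Complete the links arbitrarily to bijections, and identify their ends. This gives sets $Z_0,\dots,Z_h$ of $N$ *nodes* each. Every $x\in X$ owns $\varphi$ nodes of $Z_0$, and every $y\in Y$ owns $\varphi$ nodes of $Z_h$. A node is *dead* if its link is missing or it lies on a previously returned path. Initially at most $(h+1)n2^{-t/3}$ nodes are dead.

A *route* is a sequence $(x,z_0,\dots,z_h,y)$ in which $x$ owns $z_0$ and $y$ owns $z_h$. It has weight $N\varphi^{-2}\prod_i\Phi_i(z_{i-1},z_i)$, and is *live* if it has no dead node. Let $P(x,y)$ be the total weight of the $x$–$y$ routes. Then
$$\|P-J\|\le n2^{-h}.\tag{2}$$

Let $q_x(z)$ be the probability that the forward Markov chain, started at a uniform node owned by $x$, visits $z$. Define $q_y$ using the backward chain, and put $q_A=\sum_{v\in A}q_v$. Double stochasticity gives $q_X,q_Y\le1/\varphi$.

For $A\subseteq X$ and $B\subseteq Y$, the $A$–$B$ routes through $z$ have total weight $Nq_A(z)q_B(z)$. On $Z_i$ with $i\le h/2$, we have
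$$\|Nq_B-|B|\|_2\le N2^{-h/2}\sqrt{|B|/\varphi},\qquad \|q_A\|_2\le\sqrt{|A|/\varphi}.$$
The symmetric bounds hold for $i>h/2$. Put $\delta=2^{-h/3}$. By Cauchy–Schwarz, there is $e_{A,B}\ge0$ with
$$Nq_A(z)q_B(z)\le|B|q_A(z)+|A|q_B(z)+e_{A,B}(z),\qquad\sum_ze_{A,B}(z)\le\delta n^2.\tag{3}$$

**The response.** Let $c=10^{-5}$. Call $v\in X\cup Y$ *blocked* if $\sum_{z\text{ dead}}q_v(z)>c$. If more than $\xi^4n$ vertices are blocked, choose $x,y$ independently and fail.

Otherwise put $\tilde P=P/((1-2c)|X'||Y'|)$ on $X'\times Y'$, and let $\tilde P_0$ be the part contributed by live routes. Let $A\subseteq X'$ and $B\subseteq Y'$ have relative densities $\alpha,\beta$. Discarding blocked vertices and using (2) and (3), we get
$$\tilde P_0(A,B)\ge\alpha\beta-3\xi^3\ge\alpha+\beta-1-3\xi^3.$$
Max-flow min-cut gives a matrix $0\le F\le\tilde P_0$ of mass $1-\mu$, where $\mu\le3\xi^3$, whose marginals are at most the uniform measures $u_X,u_Y$ on $X',Y'$. Let $\rho_X,\rho_Y$ be the deficits of these marginals. Sample $(x,y)$ from
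$$\frac{F+\rho_X\otimes u_Y+u_X\otimes\rho_Y}{1+\mu},$$
which has uniform marginals. If the sample comes from $F$, return a live $x$–$y$ route chosen in proportion to its weight. Otherwise fail; this has probability at most $6\xi^3$.

**Correlation.** Let $f,g$ have mean zero and variance one. The two product terms contribute nothing to $\mathbb Ef(x)g(y)$, and $f^{\mathsf T}\tilde Pg=o(1)$ by (2). It remains to bound $f^{\mathsf T}Qg$, where $Q=\tilde P-F$.

We have $0\le Q\le\tilde P$, and $Q$ has mass at most $3c$. So the rows with sum above $0.1/|X'|$ have density at most $30c$. By (2) and Cauchy–Schwarz, they contribute at most $1.01\sqrt{30c}+o(1)$. The same holds for the columns with sum above $0.1/|Y'|$. The rest contributes at most $0.1$, by Schur's test. This proves property 1.

**Blocking.** A route is returned with probability at most twice its weight divided by $|X'||Y'|$. Fix $v$. One request increases $\sum_{z\text{ dead}}q_v(z)$ by at most $b=(h+1)/\varphi=O(\Lambda^{-6})$. By (3), the conditional mean of the increase is at most
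$$2b\Big(\frac1{|X'|}+\frac1{|Y'|}\Big)+\frac2{(\xi n)^2}\sum_zq_v(z)e_{X',Y'}(z).$$
The set sizes decrease strictly and are at least $\xi n$, so the first terms sum to $O(b\Lambda^4)=o(1)$. The second terms, summed over all requests and all $v$, total at most $2\delta n/\xi^2$. Thus, in every outcome, all but $\xi^5n$ vertices $v$ have initial dead mass at most $c/2$ and conditional means summing to at most $c/10$.

By the exponential supermartingale bound for increments in $[0,b]$, the probability that the increments sum to at least $c/2$ while their conditional means sum to at most $c/10$ is at most $e^{-c/(4b)}\le\xi^6$. By Markov's inequality, the probability that more than $\xi^4n$ vertices ever become blocked is at most $\xi$. There are at most $n$ requests, so property 2 follows. ∎

**Lemma 12 (concentrators).** Let $|X|\le n/\Lambda^{31}$. We can build $O(\Lambda^{24}(|X|+n^*))$ new vertices, including a set $H$ of size at most $5n^*$, through which any set of at most $n^*$ vertices of $X$ can be joined to $H$ by disjoint paths of length $\tau+1$.

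*Proof.* Give each vertex of $X$ two children. Build a router from the children to a fresh set of size $4n^*$. For $A\subseteq X$, let $f(A)$ be the maximum number of disjoint directed paths from the children of $A$ to that set. This is the rank of those children in a matroid, namely a gammoid. Running the router shows that $f(A)\ge2|A|-3\xi n$ whenever $|A|\le2n^*$.

Take $E\subseteq X$ maximal subject to $|E|\le2n^*$ and $f(E)\le|E|$. Then $|E|\le3\xi n\le n^*$. For nonempty $A\subseteq X\setminus E$ with $|A|\le n^*$, maximality gives
$$f(A)\ge f(A\cup E)-f(E)>|A|.$$
Rado's theorem says that a family of sets in a matroid has an independent transversal if every $k$ of them have a union of rank at least $k$. So we can select and route one child of each vertex of $A$. Finally, give each vertex of $E$ a private path of length $\tau+1$, and add the ends of these paths to the target set. ∎

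## 6. Windows

Using (T1) repeatedly, decompose the tree $T$ of Proposition 5 into edge-disjoint subtrees, called *pieces*, with between $n/\Lambda^2$ and $3n/\Lambda^2$ vertices. There are $\Theta(\Lambda^2)$ pieces. Order them so that the first contains the root and each later one meets the union of its predecessors in one vertex. The *joints* are the root, $v^*$, and the vertices lying in more than one piece.

A *window* in a piece $P$ consists of a path $u_0\dots u_s$, its *spine*, together with the components of $P-E(u_0\dots u_s)$ containing $u_1,\dots,u_{s-1}$. It is *pendant* if $u_s$ is a leaf of $P$, and *two-ended* otherwise. Its *interior* is obtained by omitting $u_0$, and also $u_s$ in the two-ended case. The *weight* of a part of a window is the number of its interior vertices whose degree in $P$ is not 2.

We will choose edge-disjoint bare subpaths of the spine, each of length $\kappa$, called *cuts*. Deleting the edges and internal vertices of $L$ cuts leaves components $K_0,\dots,K_L$, in order along the spine. These are the *clusters*. The cluster $K_0$ is *special*, as is $K_L$ in a two-ended window. All other clusters are *ordinary*.

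The *type* of a cluster is its isomorphism class, with the ends of the adjacent cuts marked in order. The type of a window is its isomorphism class with $u_0,u_s$ marked. Among ordinary clusters, or pendant windows, with at most $r$ vertices and weight $b$, there are at most $r^{4(b+1)}$ types. Indeed, suppressing unmarked vertices of degree 2 leaves at most $b+2$ vertices, and it suffices to record that tree and its edge lengths.

**Lemma 13.** A piece with at most $n/\Lambda^{100}$ leaves contains disjoint windows without joints, all pendant or all two-ended, of total spine length at least $n/(2\Lambda^4)$. We can choose cuts, depending only on the window's type, so that each window $w$, with weight $b$, spine length $s$ and $L$ cuts, satisfies the following.

1. We have $|w|\le\min(r,\Lambda^5s)$ and $s\ge\Lambda^{90}(b+1)$. If $w$ is two-ended, then $s\ge\log^3n$.
2. The cuts lie in the middle third of the spine, and $L\ge s/(4\kappa)$.
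3. Every nonempty $I\subseteq\{0,\dots,L\}$ has an element $i^*$ such that the ordinary clusters indexed by $I\setminus\{i^*\}$ have total weight at most $\max I-\min I$. If $I$ contains a special index, then $i^*$ can be taken special.

*Proof.* Root $P$. Let $P^+$ consist of the vertices whose descendant subtree has more than $r$ vertices. This tree has at most $|P|/r+1$ leaves. If $|P^+|\ge|P|/2$, then (T2) gives disjoint bare paths of $P^+$, of length $\lceil\log^3n\rceil$ each and total length at least $|P|/3$. Use them as spines.

Otherwise, partition each component of $P-P^+$ into downward paths by always continuing to a child with the most descendants. Any downward path in a component changes between these paths at most $\log r$ times. Group the paths by the number of changes needed to reach them, and take the group with the most vertices. Its paths are the spines of disjoint pendant windows.

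In both cases the total spine length is at least $n/\Lambda^4$, and $\sum_w(b+1)\le3n/\Lambda^{100}$. Discard the windows that contain a joint, have $s<\Lambda^{90}(b+1)$, or have $|w|>\Lambda^5s$. This loses $O(n/\Lambda^5)$ of the spine length and gives property 1.

Split the middle third of a spine into paths of length $\kappa$, and take the bare ones as cuts. There are at least $s/(3\kappa)-2-2b$ of them.

Consider an interval of clusters containing at most one special cluster. Its *leader* is that special cluster if there is one, and otherwise a heaviest cluster. If the total weight of the other clusters exceeds the number of cuts inside the interval, cancel these cuts, merging the clusters. Repeat while possible.

Charge each cancellation to the weight outside the leader. Whenever a unit of weight is charged, its cluster becomes special or at least doubles in weight. So at most $b(\log r+1)$ cuts are cancelled, which gives property 2.

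For property 3, apply the stopping condition to $[\min I,\max I]$. Here we use that total weight minus maximum weight cannot increase on passing to a subset. If $I$ contains two special indices, use the interval $[0,L-1]$ instead. ∎

## 7. Halving the flexible set

Fix $R_0'$ as in Proposition 5. It is used only in the analysis, and the construction never depends on it.

A *stage* consists of:

- a union $T'$ of initial pieces, with an embedding $\psi$ of $T'$ in the bulk forest;
- a set $M\subseteq W\cup W'$ of *committed* vertices;
- a *flexible* set $R$ of reserved vertices.

The stage is *good* if, for some $R'\subseteq R\cap(M\cup R_0')$, there is a copy of $T'$ with vertex set $(\{x_0\}\cup M\cup R_0')\setminus R'$ that agrees with $\psi$ on the joints. The size of $R'$ is then
$$a=|M|+a_0+1-|T'|,$$
which is known to the construction. Initially $T'$ is the root, placed at $x_0$, with $M=\emptyset$ and $R=R_0$. This stage is good.

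Throughout this section, suppose that $n/\log^{100}n\le|R|\le n/\Lambda^{300}$ and that the next two pieces $P,P'$ each have at most $n/\Lambda^{100}$ leaves. We construct a stage for $T'\cup P\cup P'$ whose flexible set has size at most $|R|/2$. If the old stage is good, the new one will be good with probability at least $1-2/n$.

Condition on the old stage being good, and fix a witness $R'$.

### 7.1 Layers

Extend $\psi$ to $P$ by (E1). Apply Lemma 9 to $(R,a)$. Choose a family $\mathcal W$ of the windows of $P$ given by Lemma 13 so that, writing $L_w$ for the number of cuts of $w$,
$$\nu:=\sum_{w\in\mathcal W}(h-1)L_w\in\big[\Lambda^6|R|/\sigma,\ 2\Lambda^6|R|/\sigma\big].$$
This is possible because the windows have at least $n/(8\Lambda^4\kappa)$ cuts in total.

Give each cluster a code of $q=\lceil\log(r+1)\rceil$ bits. The first and last clusters of every window get one fixed code. Every other cluster gets a code, different from that one, recording the length of the spine inside it. For each window, write its codes in order, with $h-q$ zeros between consecutive codes.

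For $0\le j\le hL_w$, the $j$th *layer* of $w$ is the pair consisting of $j$ and the $q$ bits starting at position $j+1$ of this string. There are $2^{O(\Lambda)}$ layers. Each has at most two possible successors and two possible predecessors.

Give each layer as many *units* as there are windows passing through it.

- In a layer with $j=ih$, the units are *slots*, corresponding to cluster $i$. A slot is a fresh path of the coded length, or a single fresh vertex for the fixed code. Its ends are its entrance and exit.
- In every other layer, the units are ropes. Allocate all the bundles to these layers without splitting any bundle, and fill the remaining places with fresh paths of length $\ell$.

The allocation can be made greedily. The bundles contain $O(\Lambda^5|R|/\sigma)=o(\nu)$ ropes, and rounding wastes at most $2^{O(\Lambda)}\xi n=o(\nu)$ places. The construction knows the entrances and exits of a rope layer, but not their pairing.

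For every two layers that are consecutive for some window, build a router from the exits of the first to the entrances of the second. Passing from a slot to the next slot uses $h$ router paths and $h-1$ ropes, so it gives a path of length exactly $\kappa$.

The *colour* of an ordinary cluster is its type. The colour of a special cluster is the name of its window. Let $\Omega$ be the set of colourings of the slots in which each layer has the same multiset of colours as the corresponding clusters. Choose $\omega^*\in\Omega$ uniformly, independently of everything so far.

### 7.2 Almost all windows can be assembled

Condition on the success of Lemma 9, and fix the ropes. A *run* assigns to every window one unit in each of its layers, using each unit exactly once. It also supplies disjoint router paths between some pairs of consecutive units. A window is *complete* if all its paths are supplied. A run induces a colouring $\omega\in\Omega$, in which each slot takes the colour of the cluster assigned to it.

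**Lemma 14.** With probability at least $1-1/n$ over $\omega^*$, there is a run in which all but at most $\xi^{1/8}n$ windows are complete and have $\omega=\omega^*$ on all their slots.

*Proof.* **A random run.** Process the windows in a fixed order. Each window takes a uniform available unit in its first layer. At each router, the request consists of the exits and entrances of the units that were available before this window. We sample the response conditionally on its first vertex being the exit of the current unit.

Inductively, the current unit is uniform among the available ones. So, given the earlier windows, each response has the law prescribed in Lemma 11. The expected number of incomplete windows is therefore at most $2^{O(\Lambda)}\xi n$.

Put $\theta=2^{-h}$. Given the earlier windows, the slots $S_0,\dots,S_L$ of a window form a Markov chain with uniform marginals. Let $n_i$ be the number of slots available for $S_i$. Each router contracts mean-zero functions by a factor at most $1/2$, so
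$$\mathbb P(S_j=s_j\mid S_i=s_i)\le\frac{1+n\theta^{j-i}}{n_j}\qquad(i<j).\tag{4}$$
If $n_i<\xi n$, then $S_i$ is independent of all the other slots of the window.

**The probability of prescribed colours.** Fix a window $w$ with $L$ cuts, and condition on the earlier windows. Let $c_i$ be the number of windows, from $w$ onwards, that pass through the layer of its $i$th cluster and have the same colour there as $w$. The numbers $n_i,c_i$ are deterministic, and multiplying out the multinomial coefficients gives
$$|\Omega|=\prod_w\prod_i n_i/c_i.$$

Call $w$ *typical* if $c_i\ge n\xi^{b_i+1}$ for each of its ordinary clusters, where $b_i$ is the weight of that cluster. For a fixed layer and colour, the values $c_i$ are distinct positive integers. So the number of atypical windows is at most
$$2^{O(\Lambda)}\sum_{b\ge0}r^{4(b+1)}n\xi^{b+1}\le\xi^{1/2}n.$$
We claim that for typical $w$ and any available slots $s_0,\dots,s_L$ in its layers,
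$$\mathbb P\big(\omega(s_i)\text{ is the colour of cluster }i\text{ of }w\text{ for all }i\big)\le2^{4\xi}\prod_i\frac{c_i}{n_i}.\tag{5}$$

First specify the window $v_i$ that is to take $s_i$, for each $i$. Call $i<j$ *successive* if $v_i=v_j$ and no index between them has this value. We show that
$$\mathbb P(v_i\text{ takes }s_i\text{ for all }i)\le(1+\xi)\prod_i\frac1{n_i}\prod_{i<j\text{ successive}}(1+n\theta^{j-i}).\tag{6}$$

Expose the windows in order. Each must take its specified slots and avoid the slots specified for later windows. If the choices in different layers were independent, the conditional probabilities would multiply to $\prod_i1/n_i$. We compare with these independent values. Layers with fewer than $\xi n$ available slots factor out exactly, so consider only the other layers.

- At most $r$ windows must take a specified slot. For these, drop the avoidance conditions and use (4) and the Markov property. Beyond the factors displayed in (6), this costs a factor at most $(1-1/(\xi n))^{-r}$ for each window.
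- Any other window only has to avoid slots. By (4), it takes two given slots with probability at most $(1+n\theta)/(\xi n)^2$. By Bonferroni's inequality, its avoidance probability exceeds the independent value by a factor at most $1+O(r^2\theta/(\xi^2n))$.

There are at most $n$ windows, so these extra factors multiply to at most $1+\xi$. This proves (6).

Now sum (6) over the $\prod_ic_i$ choices of windows with the correct colours. Regard the $v_i$ as independent uniform choices, and expand the last product in (6). Each term splits into disjoint chains $I$ of indices, with $v_i$ constant on each chain. The mean of that product is therefore at most $\prod_{|I|\ge2}(1+\beta_I)$, where
$$\beta_I=n^{|I|-1}\theta^g\,\mathbb P(v_i\text{ is constant on }I)\le\theta^g\prod_{i\in I\setminus\{i^*\}}\frac n{c_i}.$$
Here $g=\max I-\min I$, and $i^*$ is given by Lemma 13(3).

By typicality, the ordinary indices contribute at most $\xi^{-2g}$ to the last product. A second special index can occur only if $w$ is two-ended and $g=L\ge\log n$. It then contributes $n\le2^g$. Hence $\beta_I\le(2\theta/\xi^2)^g$. At most $r2^g$ sets $I$ have a given $g$, so $\sum_I\beta_I\le\xi$. This proves (5).

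**Entropy.** If an event has probability one under a joint law and probability at most $\pi$ under the product of its marginals, then the mutual information is at least $\log(1/\pi)$. The slots actually taken by $w$ always receive the colours of $w$. So for typical $w$, (5) shows that the mutual information between the choices of $w$ and $\omega$, given the earlier windows, is at least $\sum_i\log(n_i/c_i)-4\xi$.

For atypical windows we use the lower bound zero. Since the run determines $\omega$, the chain rule gives
$$H(\omega)\ge\log|\Omega|-4\xi n-\xi^{1/2}nr\log n.$$

Let $\mathcal A\subseteq\Omega$ be the set of colourings induced by runs with at most $\xi^{1/2}n$ incomplete windows. By Markov's inequality, $\mathbb P(\omega\notin\mathcal A)\le2^{O(\Lambda)}\xi^{1/2}$. Also $\log|\Omega|\le n\log n$. Therefore
$$\log|\mathcal A|\ge H(\omega)-1-\mathbb P(\omega\notin\mathcal A)\log|\Omega|\ge\log|\Omega|-\xi^{1/3}n.$$

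**Concentration.** We use Maurey's argument for permutations. Generate $\omega^*$ by an independent uniform permutation in each slot layer, and let $f$ be its Hamming distance from $\mathcal A$. A transposition changes $f$ by at most 2, and there are at most $n$ slots. By Azuma's inequality, each tail of $f$ at distance $x$ from its mean has probability at most $e^{-x^2/(8n)}$.

Since $\mathbb P(f=0)\ge2^{-\xi^{1/3}n}$, we get $\mathbb Ef\le3\xi^{1/6}n$. Hence $f\le\xi^{1/7}n$ with probability at least $1-1/n$. Take a run witnessing a nearest element of $\mathcal A$. ∎

### 7.3 Completing the construction

**Clusters.** Grow each slot with an ordinary colour under $\omega^*$ into a copy of that cluster, with the slot as its part of the spine.

Suppose the windows are two-ended. For each $w$, use Lemma 6 to join $\psi(u_0)$ and $\psi(u_s)$ to the first and last slots coloured $w$, by paths of the required lengths. These lengths are at least $s/3\ge t_0$. Grow the paths into copies of the two special clusters.

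Suppose instead that the windows are pendant. For each window type, use Lemma 6 to link the vertices $\psi(u_0)$ to the first slots coloured by windows of that type, with the required length. The number of unlinked windows is at most
$$\sum_{b\ge0}r^{4(b+1)}n2^{-\Lambda^{90}(b+1)/9}\le\xi n.$$
Windows of one type are interchangeable, so we may rename them so that each linked window reaches the slot with its own colour. Grow the links into copies of $K_0$. An unlinked window is *idle*: it keeps its embedding $\psi$, and the first slot with its colour is discarded.

**Repair structures.** Partition every ordinary cluster copy into as few paths of length at most $\ell$ as possible. Call these paths *fragments*. A window of weight $b$ accounts for $O(b+L_w+|w|/\ell)=O(\Lambda^5hL_w)$ fragments, by Lemma 13. So the set $Z$ of all ends of fragments and ropes has size $O(\Lambda^5\nu)$.

Use Lemma 12 to build the following concentrators:

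- one from the first slots to a set $H_1$;
- one from the last slots to a set $H_1'$ if the windows are two-ended (otherwise put $H_1'=\emptyset$);
- two from $Z$, to sets $H_2$ and $H_3$.

Apply Lemma 13 to $P'$. Let $Q$ contain the first vertex of the first cut of each of its windows. Then $|Q|\ge n/(2\Lambda^4r)$, so $|Q|^2\ge C_0|H_2|n$. The vertices of $H_2$ are isolated in the bulk forest. By Lemma 3, extend $\psi$ to $P'$ so that $\psi(Q)\supseteq H_2$.

For $x\in H_2$, the *spare* at $x$ is the part of the corresponding window from $\psi^{-1}(x)$ onwards. Let $H_3'$ consist of the vertices $\psi(u_s)$ of the two-ended spares. Build patches for $(H_1,H_1')$ and $(H_3,H_3')$ by Lemma 10.

**The new stage.** Commit $\psi(P\cup P')\setminus\{x_0\}$, except for the interiors of the non-idle windows of $\mathcal W$. Also commit the new vertices of all the ropes, cluster copies, routers, concentrators and patches, apart from discarded slots.

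The new flexible set $R^+$ consists of:

- the internal vertices of the routers;
- the new vertices of the concentrators and patches, except $H_2$;
- the $\psi$-images of the spares, except $H_2\cup H_3'$.

There are at most $2\nu$ units, and each layer meets at most four routers. Thus
$$|R^+|=O(\Lambda^{29}\nu)+n^*2^{O(\Lambda^2)}\le|R|/2.$$
The windows of $\mathcal W$ have $O(\Lambda^5\ell\nu)$ vertices in total. So the whole step keeps $O(\Lambda^{17}|R|)$ vertices of $W$.

### 7.4 The new stage is good

Suppose that the events of Lemmas 9 and 14 hold, and take the run from Lemma 14. Each non-idle window that is complete and correctly coloured is embedded by its cluster copies, ropes and router paths.

At most $n^*$ non-idle windows remain. Their special clusters are already embedded. Use the concentrator paths to $H_1$ as the beginnings of their first cuts. In the two-ended case, use the paths to $H_1'$ as the ends of their last cuts; the remaining spine then has length at least $s/5\ge20\log^2n$. Complete these windows in the first patch.

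At most $2r^2(\xi^{1/8}+\xi)n\le n^*$ ropes and fragments are still unused. Orient each of them. Through the two concentrators from $Z$, join their first ends to $H_2$ and their last ends to $H_3$. This gives disjoint $H_2$–$H_3$ paths of length at most $\ell+2\tau+2\le\kappa$.

For each such path, starting at $x\in H_2$, abandon the embedding $\psi$ of the spare at $x$. Use the path as the beginning of its first cut, and complete the spare in the second patch. In the two-ended case, keep $u_s$ at $\psi(u_s)$; the remaining spine has length at least $s/3$. Everywhere else in $P\cup P'$, use $\psi$.

We have used all of $R'$ and every newly committed vertex outside $R^+$, and no joint has moved. So the new stage is good.

## 8. Proof of Proposition 5

If some piece has more than $n/\Lambda^{100}$ leaves, call it $P$. Embed the preceding pieces by (E1) and commit their images, keeping $R=R_0$.

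Otherwise repeat Section 7 until $|R|<n/\log^{100}n$, and let $P$ be the next piece. This takes at most $100\Lambda$ steps, so there are enough pieces. It keeps $o(n)$ vertices of $W$, and the resulting stage is good with probability $1-O(\Lambda/n)$.

It remains to use $P$ to absorb an arbitrary $a$-subset $R'$ of $R$.

**Case 1: $P$ has at least $n/\log^{10}n$ leaves.** Build a template $(X,Y)$ for $(R,a)$. Let $Q$ be the set of parents of the non-joint leaves of $P$, and choose one such leaf for each parent. According to how $P$ was chosen, either
$$|X|\le n/\Lambda^{299}\ \text{ and }\ |Q|=\Omega(n/\Lambda^{100}),$$
or
$$|X|\le n/\log^{98}n\ \text{ and }\ |Q|=\Omega(n/\log^{10}n).$$
In both cases $|Q|^2\ge C_0|X|n$.

By Lemma 3, embed $P$ without the chosen leaves in the bulk forest so that the image of $Q$ contains $X$. Use (E1) to add the chosen leaves whose parents are not mapped to $X$. Commit this image and $Y$. For any $R'$, the perfect matching between $X$ and $Y\cup R'$ supplies the remaining leaves.

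**Case 2: $P$ has fewer than $n/\log^{10}n$ leaves.** Here $|R|<n/\log^{100}n$. By (T2), $P$ has at least $n/\log^4n$ disjoint bare paths of length $\lceil\log^3n\rceil$ without joints. Extend $\psi$ to $P$.

We first define an abstract bipartite graph. Take a Beneš network with $O(|R|)$ inputs. Keep $|R|$ inputs, identified with $R$, and $a$ outputs. Create a vertex $x_z$ for each internal vertex or kept output $z$, and a vertex $y_z$ for each internal vertex $z$. Write $y_z=z$ for $z\in R$. Join $y_z$ to $x_{z'}$ for each arc $zz'$, and join $x_z$ to $y_z$ for each internal $z$.

This graph has maximum degree at most 3, and parts $X$ and $Y\cup R$ with $|X|=O(|R|\log n)$. Routing any $a$-set $R'$ to the kept outputs gives a perfect matching between $X$ and $Y\cup R'$. Identify $Y$ with a set of fresh vertices.

For every edge $xv$ with $x\in X$, we build a standard absorbing gadget (see [10] for its origins). By Lemma 6, build a cycle
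$$v\,\alpha_1\dots\alpha_{t_0}\,\beta_{t_0}\dots\beta_1\,v,$$
and paths $Q_i$ of length $t_0$ joining $\beta_i$ to $\alpha_{i+1}$ for $i<t_0$. The two paths
$$\alpha_1\alpha_2Q_1\beta_1\beta_2Q_2\alpha_3\alpha_4\cdots\qquad\text{and}\qquad\alpha_1v\beta_1Q_1\alpha_2\alpha_3Q_2\beta_2\beta_3\cdots$$
both end at $\beta_{t_0}$. The first covers the gadget except for $v$, and the second covers all of it.

Assign a different bare path of $P$ to each $x\in X$. By Lemma 6, join the $\psi$-images of its ends through the at most three gadgets of $x$. Choose the lengths so that, when every gadget omits its vertex $v$, the resulting path is exactly one edge too short. This is possible because each gadget has $O(\log^2n)$ vertices.

Commit these paths, the set $Y$, and $\psi(P)$ without the interiors of the assigned bare paths. For any $R'$, the perfect matching tells each path which one vertex of $Y\cup R'$ to absorb.

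**Conclusion.** In either case, embed the remaining pieces in the bulk forest by (E1) and commit their images. The vertex $x_0$ is never committed. The bulk forest always has enough free vertices, since $|T|\le|W'|-12Dm$.

Let $M$ be the final committed set, and let $z=\psi(v^*)$. Their distribution does not depend on $R_0'$. For each fixed $R_0'$, with probability $1-o(1)$ the set $\{x_0\}\cup M\cup R_0'$ spans the required copy of $T$, and then $|M|=|T|-1-a_0$. Replace every outcome in which the construction aborts, or $M$ has another size, by one fixed outcome of the correct size. This proves Proposition 5, and hence Theorem 1. ∎
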